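\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Strong BMV property and commutation: a short proof]{The strong
Bessis--Moussa--Villani property and commutation of operators: a short
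proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bessis--Moussa--Villani conjecture, Hurwitz products,
commutativity of operators, Sylvester equation, pinching}
\subjclass[2020]{47B15, 15A27 (primary); 47A62, 47A63 (secondary)}

\begin{abstract}
Let $A,B$ be bounded self-adjoint operators, and let $S_{m,l}(A,B)$ be
the coefficient of $t^l$ in $(A+tB)^m$. Damase and Khare recently showed
that if $S_{m,l}(A,B) \geq 0$ for a fixed $l \geq 1$ and infinitely many
$m$, then $B$ commutes with $A^2$. For $l \geq 2$ they assume that
$B \geq 0$ and that the nonzero spectrum of $A$ is discrete. Under these
assumptions they also characterize positivity for all $m$.
We give a short proof of both theorems, negative powers included. The
case $l=1$ is one application of the Cauchy--Schwarz inequality. All
orders $l \geq 2$ are treated together, by one leading-order estimate
followed by completing a square.
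We also show that the discreteness assumption cannot be removed.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to give a short, self-contained proof of the
two main theorems of Damase and Khare~\cite{DK}, which detect the
commutation of two operators from the positivity of their Hurwitz
products. We first recall where the problem comes from, then state the
results and compare the proofs.

\subsection{Motivation: the BMV conjecture and Hurwitz products}

The conjecture of Bessis, Moussa, and Villani (BMV) arose in 1975 in
quantum statistical mechanics~\cite{BMV}, and was proved by
Stahl~\cite{Stahl}. In the form given to it by Lieb and
Seiringer~\cite{LS}, it says that every coefficient of the polynomial
$t \mapsto (A+tB)^m$ has nonnegative trace when $A,B$ are positive
semidefinite matrices. The coefficients themselves need not be positive;
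see~\cite{LS2}. Following~\cite{DK}, one can ask when they are.

\begin{defn}
All operators are bounded and act on a real or complex Hilbert space
$\cH$. We write $A>0$ if $A$ is positive and invertible. For self-adjoint
$A,B$ and integers $m,l \geq 0$, the \emph{Hurwitz product}
$S_{m,l}(A,B)$ is the coefficient of $t^l$ in the Taylor expansion of
$(A+tB)^m$ at $t=0$. If $A>0$, the same definition applies to $m<0$. The
pair $(A,B)$ has the \emph{strong BMV property of order $l$} if
$S_{m,l}(A,B) \geq 0$ for infinitely many $m \geq l$.
\end{defn}

\subsection{The commutation theorems}

The following two results are the main theorems of \cite{DK}, where they
are stated in Section~1.2.

\begin{utheorem}[Damase--Khare]\label{TA}
Let $A,B$ be self-adjoint and $l \geq 1$. Consider the condition:
\begin{itemize}
\item[$(*)$] $S_{m,l}(A,B) \geq 0$ for infinitely many $m \geq l$; or,
$A>0$ and $(-1)^l S_{m,l}(A,B) \geq 0$ for infinitely many $m<0$.
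\end{itemize}
\begin{enumerate}
\item For $l=1$, $(*)$ implies $A^2B=BA^2$.
\item For $l \geq 2$, $(*)$ implies $A^2B=BA^2$ provided that $B \geq 0$
and $\sigma(A) \setminus \{0\}$ is discrete.
\item When $\sigma(A) \cap \sigma(-A) \subseteq \{0\}$, the relation
$A^2B=BA^2$ implies $AB=BA$.
\end{enumerate}
\end{utheorem}

\begin{utheorem}[Damase--Khare]\label{TB}
Let $l \geq 1$ and $B \geq 0$, and let $A$ be self-adjoint with
$\sigma(A) \setminus \{0\}$ discrete. Denote by $\cH_-$ the closed span of
the eigenvectors of $A$ with negative eigenvalues. The following are
equivalent:
\begin{enumerate}
\item $S_{m,l}(A,B) \geq 0$ for every $m \geq l$.
\item $S_{m,l}(A,B) \geq 0$ for infinitely many $m \geq l$ such that
$m-l$ is odd.
\item $AB=BA$, and $B$ vanishes on $\cH_-$ (equivalently, its compression
to $\cH_-$ is zero).
\end{enumerate}
When $A>0$, they are also equivalent to each of:
\begin{itemize}
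\item[$(1')$] $\sgn(m)^l S_{m,l}(A,B) \geq 0$ for every
$m \in \mathbb{Z}$.
\item[$(2')$] $(-1)^l S_{m,l}(A,B) \geq 0$ for infinitely many even
$m<0$.
\end{itemize}
\end{utheorem}

One might hope for a single argument that covers every $l$ with no
assumption on the spectrum. Our last result, which appears to be new,
rules this out. It plays no part in the proofs of Theorems~\ref{TA}
and~\ref{TB}.

\begin{utheorem}[Discreteness cannot be dropped]\label{TC}
There exist $A,B>0$ on $\ell^2$ such that $S_{m,2}(A,B) \geq 0$ for
infinitely many odd $m$, but $A^2B \neq BA^2$. The spectrum of $A$
consists of a strictly increasing sequence and its limit.
\end{utheorem}

\subsection{Proof techniques and earlier work}

The only earlier proof of Theorems~\ref{TA} and~\ref{TB} that we know of
is in \cite[Sections~3 and~4]{DK}. It treats $l=1$, $l=2$, and
$l \geq 3$ separately. We keep several of its ideas: the use of
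Cauchy--Schwarz between spectral subspaces when $l=1$; and when
$l \geq 2$, the descent through the eigenvalues of $|A|$ and the passage
to a rescaled limit. In particular, the limiting form~\eqref{Esquare}
below is a coordinate-free version of their limiting block matrix.

The proof here is organized around one operator $V$, defined
in~\eqref{EV}, which we show is zero. There are three simplifications.
\begin{itemize}
\item For $l=1$, we insert a negative power of $A$ before applying
Cauchy--Schwarz. This removes the need to locate a thin spectral interval
and to estimate a commutator identity term by term.

\item For $l \geq 2$, we need only the leading term of a Hurwitz product,
which comes from a telescoping argument (Lemma~\ref{Lpinch}). The
lower-order terms of order $l$ are read off from the leading terms of
orders $l-1$ and $l-2$. This replaces both the six block computations for
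$l=2$ and the residue calculus for $l \geq 3$.

\item The limiting form is a difference of two squares, and the first
square can be made arbitrarily small. This replaces the regularized Schur
complements and their four auxiliary lemmas.
\end{itemize}

Some ingredients are older. The series defining $V$ is the classical
solution of a Sylvester equation; see~\cite{BR}. For positive
semidefinite matrices, the leading behavior in Lemma~\ref{Lpinch}
underlies the work of Fleischhack and Friedland~\cite{FF}, and the lemma
is a coefficientwise analogue of the quantum Zeno limit (see
e.g.~\cite{BDS}). An early commutation criterion of the present type is
due to Uchiyama~\cite{Uchiyama}. None of these results is assumed below.
Our only tool is the spectral theorem with its functional calculus.

\subsection*{Organization}

Section~\ref{Sone} treats $l=1$, and Section~\ref{Shigher} contains the
main step for $l \geq 2$. Section~\ref{Sproofs} deduces
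Theorems~\ref{TA} and~\ref{TB}. Section~\ref{Stight} proves
Theorem~\ref{TC}.

\section{Strong BMV property of order one: general $A$}\label{Sone}

Let $A,B$ be self-adjoint. It is convenient to index Hurwitz products by
the number of letters $A$. For $k,n \geq 0$, put
\begin{equation}\label{EH}
H_k(n) = H_k(n;A,B) := S_{n+k,k}(A,B) =
\sum_{j_0+\cdots+j_k=n} A^{j_0} B A^{j_1} \cdots B A^{j_k}.
\end{equation}
Here and below, summation indices are nonnegative integers. Note that
$H_0(n)=A^n$.

Let $E$ be the spectral measure of $|A|$. Given $0 \leq c<a$, set
$P := E([a,\infty))$ and $Q := E([0,c])$. The restriction of $A$ to
$\Ran P$ is invertible, so the self-adjoint operators $A^{-j}P$ are well
defined. Since $\|A^{-j}P\| \leq a^{-j}$ and $\|QA^j\| \leq c^j$, the
series
\begin{equation}\label{EV}
V := \sum_{j=0}^\infty A^{-j} P B Q A^j
\end{equation}
converges in norm. Shifting the index gives $PBQ = V - A^{-1}VA$, and
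hence
\begin{equation}\label{EV0}
V=0 \quad \Longrightarrow \quad PBQ=0.
\end{equation}

\begin{prop}\label{Pone}
If $H_1(n) \geq 0$ for infinitely many $n$, then $B$ commutes with $|A|$.
\end{prop}

\begin{proof}
Fix $0 \leq c<a$, and write $H := H_1(n) = \sum_{j=0}^n A^{n-j}BA^j$ and
$R := A^{-n}P$. Then $RHQ$ is the $n$th partial sum of~\eqref{EV}. Each of
the $n+1$ terms of $RHR$ has norm at most $a^{-n}\|B\|$, and each term of
$QHQ$ has norm at most $c^n\|B\|$. So whenever $H \geq 0$,
\[
\|RHQ\|^2 \leq \|RH^{1/2}\|^2 \, \|H^{1/2}Q\|^2
= \|RHR\| \, \|QHQ\| \leq (n+1)^2 \|B\|^2 (c/a)^n.
\]
Thus $V=0$, and $PBQ=0$ by~\eqref{EV0}. As $a \downarrow c$, we have
$P \to I-Q$ strongly. Hence $BQ=QBQ$, and taking adjoints gives $BQ=QB$.
So $B$ commutes with $E([0,c])$ for every $c \geq 0$, and therefore with
$|A|$.
\end{proof}

\section{Strong BMV property of higher order: the top eigenspace}
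\label{Shigher}

In this section we assume that $\|A\|=1$ and that $1$ is an isolated
point of $\sigma(|A|)$. Let $P_\pm$ be the projections onto
$\ker(A \mp I)$, and set
\[
P := P_+ + P_-, \qquad Q := I-P, \qquad c := \|AQ\|<1.
\]
These are the projections of Section~\ref{Sone} with $a=1$, so $V$ is
defined and~\eqref{EV0} holds. Also, $A^jP = P_+ + (-1)^jP_-$ for all
$j \in \mathbb{Z}$. The \emph{pinching}
\[
C := P_+BP_+ + P_-BP_-
\]
commutes with $A$ and satisfies $\|C\| \leq \|B\|$. To leading order, it
can replace $B$ in a Hurwitz product.

\begin{lemma}\label{Lpinch}
For each $k \geq 0$, we have
$\bigl\| H_k(n) - \binom{n+k}{k} A^nC^k \bigr\| = O(n^{k-1})$ as
$n \to \infty$. (Here $C^0 := I$.)
\end{lemma}

\begin{proof}
For $k=0$ the difference is zero, so let $k \geq 1$. Write
\[
D := B-C = P_+BP_- + P_-BP_+ + PBQ + QB.
\]
The sums $\sum_{i+j=s} A^iDA^j$ are bounded in norm by a constant $M$
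independent of $s$. Indeed, the first two terms of $D$ give alternating
sums, each of norm at most $\|B\|$. The last two are dominated by
geometric series, and each contributes at most $\|B\|/(1-c)$.

Now change the $k$ letters $B$ in~\eqref{EH} to $C$, one position at a
time. Each change subtracts a sum of the form~\eqref{EH}, with $D$ in that
position and $B$ or $C$ in the others. In this sum, fix the $k-1$
exponents that are not adjacent to $D$, and sum over the two that are.
This bounds its norm by $(n+1)^{k-1} M \|B\|^{k-1}$. After $k$ changes we
reach $H_k(n;A,C) = \binom{n+k}{k} A^nC^k$.
\end{proof}

\begin{prop}\label{Ptop}
Let $A$ be as above, $B \geq 0$, and $l \geq 1$. Suppose that
$H_l(n) \geq 0$ for all $n$ in an infinite set $N$ of positive integers of
the same parity. Then $B$ commutes with $P$. If that parity is odd, then
also $BP_-=0$.
\end{prop}

\begin{proof}
All limits are taken along $N$. The operator $J := A^nP$ is the same for
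all $n \in N$. By Lemma~\ref{Lpinch}, for fixed $k,r \geq 0$ we have
\begin{equation}\label{Elimit}
\frac{k!}{n^k} H_k(n-r) \longrightarrow J C^k A^{-r}P
\quad \text{in norm.}
\end{equation}
Counting the terms in~\eqref{EH} also gives
$\|n^{-k}H_k(n-r)\| \leq (2\|B\|)^k$ for all $0 \leq r \leq n$.\medskip

\noindent \textbf{Step 1: The sign.}
By~\eqref{Elimit} we have $JC^l \geq 0$. If the parity is odd, then
compressing to $\Ran P_-$ gives $-(P_-BP_-)^l \geq 0$. As $B \geq 0$, this
forces $P_-BP_-=0$, so $B^{1/2}P_-=0$, and $BP_- = 0 = P_-B$. If the
parity is even, then $J=P$. In both cases,
\begin{equation}\label{EJ}
JC=C \qquad \text{and} \qquad JV=V.
\end{equation}
For $l=1$, Proposition~\ref{Pone} now finishes the proof. Assume from here
on that $l \geq 2$.\medskip

\noindent \textbf{Step 2: A difference of two squares.}
Let $x \in \cH$ and $u \in \Ran Q$, and put $v := Vu$. We test $H_l(n)$ on
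the vector $x+nu$. In each word of~\eqref{EH}, split off the factor $BA^j$
or $A^iB$ that stands next to a vector $u$. This gives
\begin{equation}\label{Eexpand}
\begin{aligned}
\ip{x+nu, H_l(n)(x+nu)} = {} & \ip{x, H_l(n)x}
+ 2n \re \sum_{j \leq n} \ip{x, H_{l-1}(n-j) BA^ju} \\
& + n^2 \sum_{i+j \leq n} \ip{BA^iu, H_{l-2}(n-i-j) BA^ju}.
\end{aligned}
\end{equation}
Multiply by $l!/n^l$ and let $n \to \infty$. Since
$\|A^ju\| \leq c^j\|u\|$, dominated convergence lets us
apply~\eqref{Elimit} term by term. Using $\sum_j A^{-j}PBA^ju = v$
and~\eqref{EJ}, we obtain
\begin{equation}\label{Esquare}
\begin{aligned}
0 &\leq \ip{x, C^lx} + 2l \re \ip{x, C^{l-1}v}
+ l(l-1) \ip{v, C^{l-2}v} \\
&= \ip{Cx+lv, \, C^{l-2}(Cx+lv)} - l \ip{v, C^{l-2}v}.
\end{aligned}
\end{equation}

\noindent \textbf{Step 3: The first square can be made small.}
If $Cy=0$, then
\[
\|B^{1/2}P_+y\|^2 + \|B^{1/2}P_-y\|^2 = \ip{y,Cy} = 0.
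\]
So $BP_\pm y=0$, and hence $V^*y=0$. Therefore
$v \in (\ker C)^\perp = \overline{\Ran C}$, and we may let $Cx \to -lv$
in~\eqref{Esquare}. This yields $\ip{v, C^{l-2}v} \leq 0$. Since
$C \geq 0$, it follows that $C^{l-2}v=0$, and so $v \in \ker C$. Thus
$v=0$.

As $u \in \Ran Q$ was arbitrary, $V=VQ=0$. By~\eqref{EV0} we get
$PB(I-P)=0$, and taking adjoints gives $PB=BP$.
\end{proof}

\section{Proofs of the commutation theorems}\label{Sproofs}

Negative powers reduce to positive ones by the next identity. It appears
in \cite[Section~3.1]{DK}, and a version for traces is
\cite[Lemma~1]{LS}.

\begin{lemma}\label{Lneg}
Let $A>0$ and $B' := A^{-1/2}BA^{-1/2}$. For all $n,l \geq 0$,
\[
(-1)^l S_{-n-1,l}(A,B) = A^{-1/2} H_l(n;A^{-1},B') A^{-1/2}.
\]
\end{lemma}

\begin{proof}
Compare the coefficients of $z^nt^l$ in the following expansions, valid
for small real $z,t$:
\[
\sum_{n} z^n (A+tB)^{-n-1} = (A+tB-zI)^{-1}
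= A^{-1/2} \sum_{m} (zA^{-1}-tB')^m A^{-1/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
For (1) and (2), we show that $B$ commutes with $|A|$, and hence with
$A^2$. First suppose that $H_l(n) \geq 0$ for infinitely many $n$, which
we may take to have the same parity. Part~(1) is then
Proposition~\ref{Pone}.

The argument for~(2) works for every $l \geq 1$. By discreteness, the
nonzero points of $\sigma(|A|)$ form a sequence
$\lambda_1>\lambda_2>\cdots$, which is finite or tends to $0$. So $\cH$ is
the orthogonal sum of $\ker A$ and the spaces
$\cK_i := \ker(|A|-\lambda_iI)$. Suppose inductively that
$\cK_1,\dots,\cK_{i-1}$ reduce $B$, and restrict $A/\lambda_i$ and $B$ to
the orthogonal complement of their sum. This preserves the positivity of
$H_l(n)$, so Proposition~\ref{Ptop} applies. It shows that $\cK_i$ reduces
$B$, and that $B$ vanishes on $\ker(A+\lambda_iI)$ if the parity is odd.
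We conclude:
\begin{equation}\label{Edescent}
B \text{ commutes with } |A|, \quad \text{and} \quad
B|_{\cH_-}=0 \text{ if the parity is odd.}
\end{equation}

Next suppose that $A>0$ and that $(*)$ holds with negative powers. By
Lemma~\ref{Lneg}, the case just proved applies to the pair $(A^{-1},B')$.
So $B'$ commutes with $A^{-1}$, and $B=A^{1/2}B'A^{1/2}$ commutes with
$A$.

In~(3), the map $\lambda \mapsto \lambda^2$ is injective on the compact
set $\sigma(A)$. It therefore has a continuous inverse $g$ on
$\sigma(A^2)$, and $A=g(A^2)$ commutes with $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
The two forms of~(3) agree because $\ip{y,By} = \|B^{1/2}y\|^2$. Since
$A-|A|$ has range in $\cH_-$, we also note that
\begin{equation}\label{Eabs}
B|_{\cH_-}=0 \quad \Longrightarrow \quad BA=B|A| \ \text{ and } \
AB=|A|B.
\end{equation}

Clearly $(1) \Rightarrow (2)$. The implication $(2) \Rightarrow (3)$
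follows from~\eqref{Edescent} and~\eqref{Eabs}. If~(3) holds, then
\eqref{Eabs} gives
$H_l(n) = \binom{n+l}{l} A^nB^l = \binom{n+l}{l} |A|^nB^l$. This is a
product of commuting positive operators, which proves~(1).

Now let $A>0$, so that $\cH_-=0$. Clearly $(1') \Rightarrow (2')$, and
$(2') \Rightarrow (3)$ by Theorem~\ref{TA}. If~(3) holds, then it holds
for $(A^{-1},B')$ too, and so both pairs satisfy~(1). Together with
Lemma~\ref{Lneg} and the vanishing of $S_{m,l}$ for $0 \leq m<l$, this
gives~$(1')$.
\end{proof}

This completes the proofs of the two theorems. We add three remarks on
their scope.

\begin{remark}
The proofs apply unchanged to real Hilbert spaces. A faithful
representation preserves positivity, commutation, and the nonzero
spectrum, so the $C^*$-algebra versions in \cite[Section~1.3]{DK} follow
at once.
\end{remark}

\begin{remark}
It is also shown in~\cite{DK} that $AB=BA$ if the integers $n$ in
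Proposition~\ref{Pone} include both parities. This can be recovered as
follows. Let $F_\pm$ be the spectral projections of $A$ for
$\pm(0,\infty)$. Since $B$ commutes with $|A|$,
\[
F_-H_1(n)F_- = (-1)^n(n+1) \, |A|^{n/2} F_-BF_- |A|^{n/2}.
\]
As $|A|^{n/2}$ has dense range in $\Ran F_-$, positivity for both parities
forces $F_-BF_-=0$. For an even $n$ with $H_1(n) \geq 0$ we then get
$H_1(n)F_-=0$, so $0 = F_+H_1(n)F_- = |A|^nF_+BF_-$. Thus $F_+BF_-=0$.
Since $\ker A$ also reduces $B$, it follows that $B$ commutes with
$F_\pm$, and so with $A=|A|(F_+-F_-)$.
\end{remark}

\begin{remark}\label{Rorder}
For positive powers, discreteness can be weakened to the assumption that
$\sigma(|A|)$ contains no strictly increasing sequence. In that case every
nonempty subset of $\sigma(|A|)$ has a largest element. So each spectral
point has a gap immediately below it, the spectrum is countable, and the
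eigenspaces of $|A|$ span $\cH$. To obtain~\eqref{Edescent}, apply
Proposition~\ref{Ptop} at the largest positive eigenvalue for which its
conclusion fails.
\end{remark}

\section{Tightness of the discreteness hypothesis}\label{Stight}

We now prove Theorem~\ref{TC}. By Remark~\ref{Rorder}, the spectrum of $A$
must contain an increasing sequence. We build $A$ and $B$ by repeatedly
attaching copies of the following $2 \times 2$ pair above the spectrum
constructed so far.

\begin{lemma}\label{Lblock}
Let $X := \operatorname{diag}(1,21)$. There is a real symmetric
$2 \times 2$ matrix $G$ with $\frac12 I<G<21I$ such that the matrices
$T_0 := e^{-X}$ and
\[
T_k := \int_{\substack{s_0,\dots,s_k \geq 0\\ s_0+\cdots+s_k=1}}
e^{-s_0X} G e^{-s_1X} \cdots G e^{-s_kX} \, ds_1 \cdots ds_k
\qquad (k=1,2)
\]
satisfy $T_0>0$, $\det T_1=0$, and $T_2>0$.
\end{lemma}

\begin{proof}
Let $p := \int_0^1 (1-s)e^{-20s}\,ds$ and $q := \int_0^1 se^{-20s}\,ds$.
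Then $p+q=(1-e^{-20})/20$, and integration by parts gives $20q \leq p+q$.
Put
\[
b := \frac{\sqrt{20}\,e^{-10}}{p+q} < \frac{1}{100}, \qquad
G := \begin{pmatrix} 1 & b \\ b & 20 \end{pmatrix}.
\]
The bounds on $G$ are clear, and multiplying out gives
\[
eT_1 = \begin{pmatrix} 1 & b(p+q) \\ b(p+q) & 20e^{-20} \end{pmatrix},
\qquad
eT_2 = \begin{pmatrix} \frac12+b^2p & b(p+20q) \\
b(p+20q) & 200e^{-20}+b^2q \end{pmatrix}.
\]
So $\det T_1=0$, while
$\det(eT_2) \geq 100e^{-20} - 4b^2(p+q)^2 = 20e^{-20}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
Fix a nonzero vector $w \in \ker T_1$. Given a finite set $N$ of positive
integers, call a pair $(A_0,B_0)$ on a finite-dimensional space $\cK$
\emph{$N$-admissible} if
\[
0<A_0<I, \qquad \tfrac12 I<B_0<21I, \qquad
H_2(\nu;A_0,B_0)>0 \ \text{ for all } \nu \in N.
\]

\noindent \textbf{Step 1: Adding one exponent.}
Given such a pair, put $\cL := \mathbb{C}^2 \otimes \cK$, and define
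$W : \cK \to \cL$ by $Wu := w \otimes u$. On $\cK \oplus \cL$ consider
\[
A := \begin{pmatrix} A_0 & 0 \\ 0 & e^{-X/n} \otimes I \end{pmatrix},
\qquad
B := \begin{pmatrix} B_0 & \varepsilon W^* \\
\varepsilon W & G \otimes I \end{pmatrix}.
\]
For $\nu \in N$, as $(\varepsilon,1/n) \to (0,0)$, we have
\[
H_2(\nu;A,B) \longrightarrow
H_2(\nu;A_0,B_0) \oplus \tbinom{\nu+2}{2} (G^2 \otimes I) > 0.
\]
So we can fix $\varepsilon>0$ such that $(A,B)$ is $N$-admissible for all
large $n$. We claim that it is in fact $(N \cup \{n\})$-admissible for all
large $n$.

For $k \leq 2$ and fixed $r \geq 0$, with $A$ depending on $n$ as above,
\[
n^{-k} H_k(n-r;A,B) \longrightarrow 0 \oplus (T_k \otimes I).
\]
To see this, split every power of $A$ in~\eqref{EH} into its two diagonal
blocks. The terms involving a block $A_0^j$ total $o(n^k)$, because
$\|A_0\|<1$. The remaining terms, divided by $n^k$, form a Riemann sum for
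$T_k \otimes I$.

Now use the algebraic identity~\eqref{Eexpand} with $l=2$, $x \in \cL$,
and $u \in \cK$. Dominated convergence applies as before, and shows that
$n^{-2}\ip{x+nu, H_2(n;A,B)(x+nu)}$ tends to
\[
\ip{x,(T_2 \otimes I)x} + 2\re\ip{x,(T_1 \otimes I)v}
+ \ip{v,(T_0 \otimes I)v},
\qquad v := \varepsilon\, w \otimes (I-A_0)^{-1}u.
\]
The middle term vanishes since $T_1w=0$. So the limit is a positive
definite form in $(x,u)$. The dimension is finite, and hence
$H_2(n;A,B)>0$ for all large $n$. This proves the claim.\medskip

\noindent \textbf{Step 2: Iteration.}
Start with $\cH_1 := \mathbb{C}$, $(A_1,B_1) := (\frac12,1)$, and
$N=\emptyset$. Apply Step~1 repeatedly to obtain pairs $(A_i,B_i)$ on
spaces $\cH_1 \subset \cH_2 \subset \cdots$. At the $i$th stage, choose
the new exponent $n_i$ to be odd and so large that
$e^{-21/n_i}>\|A_i\|$.

Let $\cH \cong \ell^2$ be the completion of $\bigcup_i \cH_i$. The pairs
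are uniformly bounded, and each is the compression of the next. So they
are the compressions of one pair $(A,B)$ on $\cH$, with
$A,B \geq \frac12 I$. Extended by zero, they converge strongly to $(A,B)$.
Multiplication is strongly continuous on bounded sets, so
$S_{n_i+2,2}(A,B) = H_2(n_i;A,B) \geq 0$ for every $i$.

Finally, $A$ is diagonal, with eigenvalues
\[
\tfrac12 < e^{-21/n_1} < e^{-1/n_1} < e^{-21/n_2} < e^{-1/n_2} < \cdots
\longrightarrow 1.
\]
The eigenspace $\ker(A^2-\frac14 I) = \cH_1$ is not invariant under $B$,
because $\varepsilon W \neq 0$ at the first stage. Hence
$A^2B \neq BA^2$.
\end{proof}

\begin{remark}
Theorem~\ref{TC} concerns positivity for infinitely many $m$. We do not
know whether, for $l \geq 2$ and $B \geq 0$, positivity for \emph{all}
$m \geq l$ forces $AB=BA$ with no assumption on $\sigma(A)$. The abstract
of~\cite{DK} does not mention discreteness, but the theorems proved there
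for $l \geq 2$ assume it.
\end{remark}

\end{document}
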